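# Recovery of an embedded spherical inclusion and its surrounding medium from one incident direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fixed-angle inverse scattering problem for $\Delta+k^2+q$ in $\mathbb R^n$, $n\ge2$, the main case being $n=3$. The medium $q$ has compact support and is smooth except along an unknown sphere, across which it or one of its derivatives jumps. We prove that the scattering amplitude for one incident direction and an interval of wavenumbers determines the sphere, the medium inside it and the medium around it. No smallness, sign, symmetry, analyticity or genericity of $q$ is required. In particular, one reference ball, however small and weak, makes every smooth compactly supported potential identifiable from one incident direction. The proof extracts integral identities from the waves reflected arbitrarily many times inside the inclusion, and inverts them by harmonic analysis.

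## 1. Introduction

The subject of this article is the identification of a medium, together with an inclusion buried in it, when it is illuminated from a single direction. The data then depend on only as many variables as the unknown.

Let $n\ge2$, and let $q\in L^\infty(\mathbb R^n)$ have compact support and satisfy $\Im q\ge0$. For $k>0$ and $d\in\mathbb S^{n-1}$, the total field $u=e^{ikx\cdot d}+u^s$ solves

$$
(\Delta+k^2+q)u=0\ \text{ in }\mathbb R^n,\qquad
\lim_{|x|\to\infty}|x|^{\frac{n-1}2}\big(\partial_{|x|}u^s-iku^s\big)=0. \tag{1.1}
$$

This is the Helmholtz equation with contrast $V=q/k^2$. It describes quantum scattering, and also sound in a fluid with constant speed and variable density. The solution exists and is unique [CK], and

$$
u^s(x)=|x|^{-\frac{n-1}2}e^{ik|x|}\big(u^\infty(x/|x|,k,d)+O(|x|^{-1})\big).
$$

The *fixed-angle problem* is to recover $q$ from $u^\infty(\cdot,\cdot,d)$ for one $d$.

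We call a pair $(D,q)$ **admissible** if $D$ is an open ball, $q$ is as above, and

1. $q$ is $C^\infty$ up to $\partial D$ from the inside and from the outside;
2. $q$ is not $C^\infty$ in a neighbourhood of any point of $\partial D$.

An example is $q=q_0+q_1\chi_D$ with $q_0,q_1\in C_c^\infty(\mathbb R^n;\mathbb R)$ and $q_1\ne0$ on a dense subset of $\partial D$. The jump may also occur only in a high derivative, and its order may vary along $\partial D$.

With all incident directions, uniqueness in dimension three is classical [SU, No]. With one direction, it is known for small potentials and for generic pairs of potentials [BLM, St, BC], and the leading singularities can be recovered [GU, Ru]. Rakesh and Salo [RS1, RS2] proved that *two opposite* directions determine a smooth compactly supported potential. They also showed that one direction suffices under symmetry or horizontal control assumptions. More recently, Hu, Zhang, Zheng and Zou [HZ] recovered a convex support in $\mathbb R^3$ under a sign condition, again from two opposite directions. For a frequency-independent contrast there are results near the constant medium [Ro, MPS] and a rigidity theorem for that medium [ORS].

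Our starting point is the work of H. Liu and X. Liu [LL]. They recover an impenetrable obstacle and its surrounding medium from one direction, provided the contrast is harmonic and satisfies a homogeneous boundary condition on the obstacle.

We prove that **two admissible pairs with the same fixed-angle data are equal** (Theorems 4.3 and 4.5). To our knowledge, the literature contains no other global uniqueness theorem in $\mathbb R^3$, from one direction, that allows an arbitrary smooth non-analytic medium and has no exceptional set. The price is the spherical interface. We do not settle the problem for potentials that are smooth everywhere, nor for a frequency-independent contrast.

The argument runs as follows. A ray entering the ball is reflected inside it indefinitely, and it leaks out at each reflection, as in the formation of higher-order rainbows. Each echo is weaker than the last by a power of the frequency. The medium is smooth away from the sphere, so every echo can nevertheless be isolated. Its leading amplitude gives the jump of $q$, and the next term gives the integral of $q$ along a broken line. In each plane containing the axis through the centre in direction $d$, the echoes are dense among all rays leaving the ball. This produces a *linear* problem of integral geometry, which we solve by Fourier series and analytic continuation.

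Several ingredients are borrowed. Gaussian beams and their reflection come from [Ra, KKL]. Reading line integrals from a lower-order amplitude goes back to [RSy], and reading a jump from a reflected wave to [GU]. Broken rays were used for inverse problems in [Es], and were studied in the disc by Fourier series in [Il]. The circular harmonic formula is Cormack's [Co]. Reference balls have been used for other purposes, for example in [LLZ].

Section 2 collects what we need on Gaussian beams. Section 3 gives an asymptotic representation of the forward solution. The recovery results are in Section 4, and Section 5 discusses their scope.

## 2. Preliminaries on Gaussian beams

Write $\Box=\partial_t^2-\Delta$, and let $\lambda$ be a large parameter. A *ray* with direction $\theta\in\mathbb S^{n-1}$ is a compact segment of a line $t\mapsto(t,x_0+t\theta)$. An equation holds *along* a ray if it holds to infinite order at every point of the ray. It holds *on* the ray if it merely holds at those points.

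A *phase* is a smooth complex function $\varphi$ with $\varphi_t^2=\nabla\varphi\cdot\nabla\varphi$ along the ray, and

$$
\varphi=0,\qquad(\varphi_t,\nabla\varphi)=(-1,\theta),\qquad\Im\nabla^2\varphi>0\qquad\text{on the ray}.
$$

Near the ray, $\Im\varphi$ is comparable to the squared distance to it. For smooth $q$, put

$$
\mathcal T_\varphi=2\varphi_t\partial_t-2\nabla\varphi\cdot\nabla+\Box\varphi,\qquad
\mathcal L_{\varphi,q}=i\lambda\mathcal T_\varphi+\Box-q .
$$

Then $(\Box-q)(e^{i\lambda\varphi}a)=e^{i\lambda\varphi}\mathcal L_{\varphi,q}a$ along the ray. An *amplitude* is a formal series $a=\sum_{j\ge0}\lambda^{-j}a_j$ with $\mathcal L_{\varphi,q}a=0$, that is,

$$
\mathcal T_\varphi a_0=0,\qquad i\mathcal T_\varphi a_j=-(\Box-q)a_{j-1}\quad(j\ge1). \tag{2.1}
$$

On the ray, $\mathcal T_\varphi=-2\frac d{dt}+\Box\varphi$.

We use the following standard facts [Ra], [KKL, Chapter 2]. Let $Y$ be a hypersurface meeting the ray transversally at one point.

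* **(G1)** Take a Taylor series on $Y$ at that point with value $0$, differential $(-dt+\theta\cdot dx)|_Y$, and Hessian with positive definite imaginary part. It extends to a phase, uniquely along the ray.
* **(G2)** The equation $\mathcal T_\varphi a=g$ has a unique solution along the ray with any prescribed Taylor series on $Y$.
* **(G3)** If $g$ vanishes along the ray and is supported near it, then $e^{i\lambda\varphi}g=O(\lambda^{-\infty})$ with all derivatives.

Now let $(D,q)$ be admissible and $\Gamma=\partial D$. Suppose a ray carrying $(\varphi,a)$ meets $\mathbb R\times\Gamma$ transversally at $(t_*,x_*)$. Use coordinates $(t,y,s)$, where $y\in\Gamma$ and $s$ is the signed distance to $\Gamma$, increasing along the ray. Let $q_-$ and $q_+$ be the Taylor series of $q$ from $s<0$ and from $s>0$.

By (G1), the reflected ray has a phase $\psi$ with $\psi=\varphi$ on $s=0$. Put $\kappa=\partial_s\varphi|_{s=0}$. The eikonal equation gives $\partial_s\psi|_{s=0}=-\kappa$. The number $\kappa(t_*,x_*)>0$ is the cosine of the angle of incidence.

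We seek the field in the form

$$
e^{i\lambda\varphi}a+e^{i\lambda\psi}r\quad(s<0),\qquad e^{i\lambda\varphi}(a+w)\quad(s>0).
$$

The wave equation, together with the continuity of the field and of its normal derivative, becomes

$$
\begin{gathered}
\mathcal L_{\varphi,q_+}w=g,\qquad \mathcal L_{\psi,q_-}r=g',\\
w=r,\qquad 2i\lambda\kappa w+\partial_sw=\partial_sr\qquad\text{on }s=0,
\end{gathered}\tag{2.2}
$$

with $g=(q_+-q_-)a$ and $g'=0$.

We shall need (2.2) for general $g,g'$. All quantities are formal series in $\lambda^{-1}$ and $s$, whose coefficients are Taylor series in $(t,y)$. We give $\lambda^{-j}s^l$ the *weight* $j+l$.

**Lemma 2.1.** *The system (2.2) has a unique formal solution. Suppose that $g$ has only terms of weight $\ge W$, and that $g'$ has only terms of weight $\ge W+1$. Then $w$ and $r$ have only terms of weight $\ge W+2$, and*

$$
r|_{s=0}=\sum_{l=0}^W\frac{(-\partial_s)^lg^\flat|_{s=0}}{(2i\lambda\kappa)^{l+2}}+O(\lambda^{-W-3}), \tag{2.3}
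$$

*where $g^\flat$ is the part of $g$ of weight $W$.*

*Proof.* The boundary conditions say that

$$
w_j=r_j=\frac{\partial_sr_{j-1}-\partial_sw_{j-1}}{2i\kappa}\qquad\text{on }s=0,
$$

with $w_{-1}=r_{-1}=0$. Together with (G2), this determines $w_j$ and $r_j$ recursively.

In the chosen coordinates,

$$
\mathcal L_{\varphi,q_+}=-(2i\lambda\kappa+\partial_s)\partial_s+\cdots,\qquad
\mathcal L_{\psi,q_-}=(2i\lambda\kappa-\partial_s)\partial_s+\cdots .
$$

The displayed operators lower the weight by two. The omitted ones lower it by at most one.

Suppose that $W'\le W+2$ and that $w,r$ have no terms of weight below $W'$. Their parts $w^\flat,r^\flat$ of weight $W'$ are polynomials in $s$. On such polynomials the operators $2i\lambda\kappa\pm\partial_s$ are invertible. Taking the part of weight $W'-2$ in the two equations gives

$$
\partial_sr^\flat=0,\qquad
\partial_sw^\flat=\begin{cases}0,&W'<W+2,\\[1mm]
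-\displaystyle\sum_l\frac{(-\partial_s)^lg^\flat}{(2i\lambda\kappa)^{l+1}},&W'=W+2.\end{cases}
$$

On $s=0$ the boundary conditions give $r^\flat=w^\flat=-\partial_sw^\flat/(2i\lambda\kappa)$. Thus $w^\flat=r^\flat=0$ when $W'<W+2$, and induction on $W'$ proves the claim about weights. The case $W'=W+2$ gives (2.3). ∎

## 3. Asymptotic representation for the forward scattering problem

Let $(D,q)$ and $(\widehat D,\widehat q)$ be admissible. Fix $R$ such that $B_R$ contains the closures of both balls and the supports of both potentials. Quantities belonging to the second pair carry a hat. We say that the pairs *have the same data* if, for one fixed $d$,

$$
u^\infty(\hat x,k,d)=\widehat u^\infty(\hat x,k,d)\quad\text{for }(\hat x,k)\text{ in a nonempty open subset of }\mathbb S^{n-1}\times\mathbb R_+. \tag{3.1}
$$

We first pass to the time domain and exchange the roles of source and receiver.

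**Theorem 3.1.** *Assume (3.1). Let $(\Box-q)v=0$ and $(\Box-\widehat q)\widehat v=0$ for $t>0$, with the same Cauchy data in $C_c^\infty(\mathbb R^n\setminus\overline{B_R})$. Then*

$$
\iint(v-\widehat v)(t,x)\,\eta(t,x\cdot d)\,dx\,dt=0 \tag{3.2}
$$

*for every $\eta\in C_c^\infty\big((0,\infty)\times(-\infty,-R)\big)$.*

*Proof.* By analyticity in $\hat x$ and Rellich's lemma, $u^s=\widehat u^s$ outside $\overline{B_R}$ for $k$ in an interval.

The Lippmann–Schwinger operator on $L^2(B_R)$ is compact and holomorphic in $k\in\mathbb C\setminus(-i[0,\infty))$. Its norm is small for $k=i\sigma$ with $\sigma$ large. By the analytic Fredholm theorem, the equality $u^s=\widehat u^s$ outside $\overline{B_R}$ extends to these $k$. For them,

$$
u^s=(\sigma^2-\Delta-q)^{-1}(qe^{-\sigma x\cdot d}).
$$

Let $(g_0,g_1)$ be the Cauchy data, and put $g=g_1+\sigma g_0$. For large $\sigma$, the Laplace transform $U=\int_0^\infty e^{-\sigma t}v\,dt$ converges in $L^1\cap L^2$ and equals $(\sigma^2-\Delta-q)^{-1}g$. This resolvent is symmetric for the bilinear pairing. Hence

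$$
\int e^{-\sigma x\cdot d}(qU-\widehat q\,\widehat U)\,dx=\int(u^s-\widehat u^s)g\,dx=0 .
$$

Integrate the equation $(\sigma^2-\Delta)(U-\widehat U)=qU-\widehat q\,\widehat U$ over the hyperplanes $x\cdot d=z$, and solve the resulting ordinary differential equation. For $z<-R$ this gives

$$
\int_{x\cdot d=z}(U-\widehat U)\,dS=\frac{e^{\sigma z}}{2\sigma}\int e^{-\sigma x\cdot d}(qU-\widehat q\,\widehat U)\,dx=0 .
$$

Injectivity of the Laplace transform gives (3.2). ∎

We now construct the waves to be inserted in (3.2). Start a ray at $t=0$ from a point $x^0\notin\overline{B_R}$ in a direction $\theta$, with

$$
\varphi|_{t=0}=\theta\cdot(x-x^0)+\tfrac i2|x-x^0|^2,\qquad a|_{t=0}=1 .
$$

Whenever a ray meets $\Gamma$, split it into a transmitted ray and a reflected ray. Their amplitudes $a+w$ and $r$ are given by (2.2) and continued by (2.1).

If the initial line is not tangent to $\Gamma$, all meetings are transversal. Only finitely many occur before a given time $T$, which we take not to be a meeting time. We call the resulting family of rays the *tree*. Its phases depend on $D$ but not on $q$.

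Choose smooth representatives of the phases and amplitudes, and truncate the amplitudes after $\lambda^{-J}$. Extend each branch slightly beyond its ends. Cut its beam off to a thin tube and to the side of $\Gamma$ on which the branch lies. Let $v_\lambda$ be the sum over all branches. Its Cauchy data at $t=0$ are supported outside $\overline{B_R}$ and can be chosen independent of $(D,q)$.

**Theorem 3.2.** *Let $v$ solve $(\Box-q)v=0$ with the Cauchy data of $v_\lambda$. Given $K$, for all sufficiently large $J$,*

$$
\|v-v_\lambda\|_{L^2((0,T)\times\mathbb R^n)}=O(\lambda^{-K}).
$$

*Suppose instead that the tree is constructed only in the region $t+x\cdot d\le\tau+\varepsilon$, where $\tau>x^0\cdot d$ and $\varepsilon>0$, and that its meetings there are transversal. Then the same estimate holds on the part of $(0,T)\times\mathbb R^n$ where $t+x\cdot d<\tau$.*

*Proof.* By (2.1) and (G3), $(\Box-q)v_\lambda=O(\lambda^{C-J})$ on each side of $\Gamma$, with $C$ independent of $J$. By (2.2) and (G3), the jumps $[v_\lambda]$ and $[\partial_\nu v_\lambda]$ obey the same bound in $C^2([0,T]\times\Gamma)$.

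Let $s$ be the exterior signed distance, and let $\chi$ be a cutoff equal to one near $0$. Subtract from $v_\lambda$ the function

$$
\mathbf 1_{s>0}\,\chi(s)\big([v_\lambda]+s[\partial_\nu v_\lambda]\big).
$$

The result is an $H^2$ function with the same Cauchy data, and it solves the equation up to $O(\lambda^{C-J})$ in $L^2$. The energy inequality gives the first assertion.

For the second, multiply the beams by a function of $t+x\cdot d$ that equals one up to $\tau$ and vanishes beyond $\tau+\varepsilon/2$. The additional error is supported in $t+x\cdot d\ge\tau$. By finite propagation speed, it has no effect where $t+x\cdot d<\tau$. ∎

## 4. Unique recovery results

Throughout this section the two pairs have the same data. We put $f=q-\widehat q$, and we launch the same beam in both media.

### 4.1. High-wavenumber asymptotics

The function $t+x\cdot d$ is constant on rays with direction $-d$ and strictly increasing on all other rays. Call a branch *observed* if it has direction $-d$ and enters the half-space $x\cdot d<-R$ before time $T$.

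**Lemma 4.1.** *Let $\ell$ be an observed branch of the first tree, with phase $\varphi$ and amplitude $a$, on which $t+x\cdot d=\tau_0$. Suppose that for some $\varepsilon>0$, in the region $t+x\cdot d\le\tau_0+\varepsilon$, both trees have only transversal meetings and neither has an observed branch other than $\ell$. If $\ell$ belongs to the second tree, assume that it carries the phase $\varphi$ there, and let $\widehat a$ be its amplitude. Otherwise put $\widehat a=0$.*

*If $a-\widehat a=\lambda^{-N}e+O(\lambda^{-N-1})$ along $\ell$, then $e=0$ on $\ell\cap\{x\cdot d<-R\}$.*

*Proof.* Use the test function $\eta(t,z)e^{i\lambda(t+z-\tau_0)}$ in (3.2), with $\eta$ supported in $t<T$ and $t+z<\tau_0+\varepsilon/2$. By Theorem 3.2 with $K>N+n/2+1$, we may replace the exact solutions by the sums of beams.

On a branch with direction $\theta$, the spatial gradient of the total phase is $\theta+d$. Branches with $\theta\ne-d$ therefore contribute $O(\lambda^{-\infty})$ [Hö, Theorem 7.7.1].

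On $\ell$, the total phase vanishes and is stationary, with spatial Hessian $\nabla^2\varphi$. Stationary phase in $x$ [Hö, Theorem 7.7.5] gives

$$
0=(2\pi)^{n/2}\lambda^{-N-n/2}\Big(\int_\ell\eta\,e\,\det(-i\nabla^2\varphi)^{-1/2}\,dt+O(\lambda^{-1})\Big).
$$

Since $\eta$ is arbitrary, the lemma follows. ∎

To compute the amplitudes, expand the jump as

$$
q_+-q_-=\sum_{l\ge0}h_l\,s^l,\qquad h_l\in C^\infty(\Gamma).
$$

Changing the side of incidence changes each $h_l$ at most by a sign. Let $m(x)\in\mathbb N_0\cup\{\infty\}$ be the least $l$ with $h_l(x)\ne0$. Call $x\in\Gamma$ *regular* if $m$ is finite and constant near $x$.

The regular points form a dense open subset of $\Gamma$. Indeed, by admissibility $m$ is finite somewhere in every nonempty open subset of $\Gamma$. It is then constant near any point where it attains its minimum over that subset.

**Lemma 4.2.** *Let a branch carry the amplitude $\lambda^{-N}(a_0+\lambda^{-1}a_1+\cdots)$, with $a_0\ne0$ on the ray.*

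*(i) Under transmission, $N$ and the values of $a_0,a_1$ on $s=0$ are unchanged.*

*(ii) Under reflection at a regular point of order $m$, the amplitude becomes $\lambda^{-N-m-2}(r_0+\lambda^{-1}r_1+\cdots)$, where*

$$
r_0=\frac{(-1)^m\,m!\,h_m}{(2i\kappa)^{m+2}}\,a_0\qquad\text{on }s=0. \tag{4.1}
$$

*(iii) Suppose that $D=\widehat D$, and that the second amplitude is $\lambda^{-N}(a_0+\lambda^{-1}\widehat a_1+\cdots)$ with the same $a_0$ along the ray. On the ray, set*

$$
\beta=-2i\,(a_1-\widehat a_1)/a_0 .
$$

*Then $d\beta/dt=f$, and $\beta$ is continuous under transmission.*

*If moreover $m=\widehat m$ and $h_m=\widehat h_m$ near a regular reflection point, then $r_0=\widehat r_0$ along the reflected ray. At this reflection $\beta$ increases by $b/\kappa$, where*

$$
b=(m+1)\,\frac{h_{m+1}-\widehat h_{m+1}}{h_m}. \tag{4.2}
$$

*Proof.* We may take $N=0$.

Apply Lemma 2.1 to $g=(q_+-q_-)a$ and $g'=0$. With $W=0$ we get $w=O(\lambda^{-2})$ on $s=0$, which proves (i).

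At a regular point we may take $W=m$ and $g^\flat=h_ms^ma_0|_{s=0}$. Then (2.3) gives (4.1). The earlier coefficients of $r$ vanish along the reflected ray by (G2). This proves (ii).

For (iii), equation (2.1) gives $i\mathcal T_\varphi(a_1-\widehat a_1)=fa_0$. Since $\mathcal T_\varphi a_0=0$, this reads $d\beta/dt=f$ on the ray. Continuity under transmission follows from (i).

At the reflection, $(w-\widehat w,\,r-\widehat r)$ solves (2.2) with

$$
g=(q_+-q_-)a-(\widehat q_+-\widehat q_-)\widehat a+(q_+-\widehat q_+)\widehat w,\qquad
g'=(q_--\widehat q_-)\widehat r .
$$

By Lemma 2.1, $\widehat w$ and $\widehat r$ have weight at least $m+2$. So the lemma applies again with $W=m+1$ and

$$
g^\flat=s^{m+1}(h_{m+1}-\widehat h_{m+1})\,a_0|_{s=0}+\lambda^{-1}s^mh_m\,(a_1-\widehat a_1)|_{s=0}.
$$

It follows that $r_0=\widehat r_0$ on $s=0$, and hence along the reflected ray by (G2). Formulas (2.3) and (4.1) then give

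$$
\frac{r_1-\widehat r_1}{r_0}=\frac{a_1-\widehat a_1}{a_0}-\frac{b}{2i\kappa}.
$$

Multiplying by $-2i$ completes the proof. ∎

### 4.2. Recovery of the embedded inclusion

**Theorem 4.3.** *If two admissible pairs $(D,q)$ and $(\widehat D,\widehat q)$ have the same data (3.1), then $D=\widehat D$.*

*Proof.* Suppose not. The support function $H_D(\nu)=\sup_{x\in D}x\cdot\nu$ of a ball is the restriction of an affine function to the unit sphere. So $H_D$ and $H_{\widehat D}$ cannot agree on the open hemisphere $\nu\cdot d<0$.

After exchanging the pairs if necessary, $H_D>H_{\widehat D}$ on an open part of this hemisphere. Choose $\nu$ there such that the point $x_*\in\partial D$ with exterior normal $\nu$ is regular.

Launch a beam from far away towards $x_*$, in the direction

$$
\theta=-d+2(d\cdot\nu)\nu\ne-d .
$$

It reaches $x_*$ from the half-space $x\cdot\nu>H_D(\nu)$ and is reflected in the direction $-d$. Let $\ell$ be the reflected branch, and take $T$ so large that $\ell$ is observed. Let $\tau_0$ be the value of $t+x\cdot d$ on $\ell$.

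For small $\varepsilon>0$, consider the region $t+x\cdot d\le\tau_0+\varepsilon$. There the first tree consists of the incident ray, $\ell$, and a short piece of the transmitted ray. The second tree is a single straight ray there, because $H_{\widehat D}(\nu)<H_D(\nu)$.

Lemma 4.1 applies with $\widehat a=0$. It says that the leading amplitude vanishes on part of $\ell$. But by (4.1) this amplitude is nonzero at $x_*$, and it solves a linear homogeneous differential equation on $\ell$. This is a contradiction. ∎

### 4.3. Recovery of the surrounding medium

A translation and a dilation act in the same way on both scattering amplitudes. We may therefore assume that $D=\widehat D$ is the unit ball.

We first solve the planar problem to which the data will lead. Identify $\mathbb R^2$ with $\mathbb C$. Let $F$ have compact support and be continuous up to the unit circle from each side. For $\phi\in\mathbb R$ and $0<\gamma<\pi/2$, define

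$$
G^\pm(\phi,\gamma)=\int_0^\infty F\big(e^{i\phi}(1\pm i\xi e^{\mp i\gamma})\big)\,d\xi .
$$

Let $C(\phi,\gamma)$ be the integral of $F$ over the chord from $e^{i\phi}$ to $e^{i(\phi+2\gamma)}$. The line containing this chord has distance $\cos\gamma$ from the origin. The integrals over its two exterior half-lines are $G^-(\phi,\gamma)$ and $G^+(\phi+2\gamma,\gamma)$.

**Lemma 4.4.** *If $G^++G^-=0$ for all $\phi$ and $\gamma$, then $F=0$ outside the closed unit disc.*

*Proof.* Let $F_l(\rho)$ be the $l$-th Fourier coefficient of $\phi\mapsto F(\rho e^{i\phi})$, and put $p=\cos\gamma$. On the half-line defining $G^\pm$, the point of modulus $\rho$ has argument

$$
\phi\pm\big(\arccos(p/\rho)-\arccos p\big),
$$

and $d\xi=\rho\,d\rho/\sqrt{\rho^2-p^2}$. The hypothesis therefore gives, for $0<p<1$,

$$
\int_1^\infty F_l(\rho)\cos\!\big(l\arccos(p/\rho)-l\arccos p\big)\frac{\rho\,d\rho}{\sqrt{\rho^2-p^2}}=0 .
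$$

Let $T_j,U_j$ be the Chebyshev polynomials, with $U_{-1}=0$, and put $j=|l|$. The addition formula for the cosine turns the last equation into

$$
T_j(p)\int_1^\infty\frac{F_l(\rho)\,T_j(p/\rho)\,\rho\,d\rho}{\sqrt{\rho^2-p^2}}
+\sqrt{1-p^2}\;U_{j-1}(p)\int_1^\infty F_l(\rho)\,U_{j-1}(p/\rho)\,d\rho=0. \tag{4.3}
$$

With principal square roots, the left side is holomorphic in $\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$. It therefore vanishes there.

Fix a real $p>1$, and add the limits of (4.3) at $p+i0$ and $p-i0$. Dominated convergence applies, since $|\rho^2-(p\pm i\epsilon)^2|\ge|\rho^2-p^2|$. The two limits of $\sqrt{1-p^2}$ have opposite signs. So do those of $\sqrt{\rho^2-p^2}$ when $\rho<p$. Since $T_j(p)\ne0$, what remains is

$$
\int_p^\infty\frac{F_l(\rho)\,T_{|l|}(p/\rho)\,\rho\,d\rho}{\sqrt{\rho^2-p^2}}=0,\qquad p>1,\ l\in\mathbb Z .
$$

Twice this integral is the $l$-th Fourier coefficient of the integrals of $F$ over the lines at distance $p$ from the origin. Hence $F$ integrates to zero over every line that misses the closed disc.

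The support theorem [He, Chapter I, Theorem 2.6] states that a continuous compactly supported function with this property vanishes outside the disc. Apply it to a continuous extension of the exterior part of $F$. ∎

**Theorem 4.5.** *If two admissible pairs $(D,q)$ and $(\widehat D,\widehat q)$ in $\mathbb R^n$, $n\ge2$, have the same data (3.1), then $q=\widehat q$.*

*Proof.* Let $\Gamma_0$ be the dense open set of points of $\Gamma$ that are regular for both potentials. In this proof $h_l$ and $\widehat h_l$ refer to incidence from inside $D$.

**Step 1: the broken lines.** For a unit vector $\omega\perp d$, identify the plane spanned by $d$ and $\omega$ with $\mathbb C$, so that $d=1$ and $\omega=i$. For $0<\gamma<\pi/2$, put

$$
\phi_j=-\frac\pi2+(2j-1)\gamma,\qquad x_j=e^{i\phi_j},\qquad j\in\mathbb Z .
$$

The chord $[x_j,x_{j+1}]$ has direction $e^{2ij\gamma}$. Consecutive chords obey the law of reflection, with $\kappa=\sin\gamma$.

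For $M\ge0$, let $L_M$ be the following broken line. It comes from infinity in the direction $d$ to $x_0$, passes through $x_1,\dots,x_{M+1}$, and continues straight to infinity.

Call $(\omega,\gamma)$ *good* if $\gamma/\pi$ is irrational and $x_j\in\Gamma_0$ for all $j\ge1$. Each map $(\omega,\gamma)\mapsto x_j\in\Gamma$ is a local diffeomorphism outside the nowhere dense set where $\sin\phi_j=0$. By Baire's theorem, the good parameters are dense. Irrational rotations have dense orbits, so

$$
\{(\omega,\gamma,\phi_j\bmod2\pi):(\omega,\gamma)\text{ good},\ j\ge1\}\ \text{ is dense in the set of all }(\omega,\gamma,\phi). \tag{4.4}
$$

Fix good parameters and $M\ge0$. Launch a beam from far away that traverses $L_M$ backwards. It enters $D$ at $x_{M+1}$, is reflected at $x_M,\dots,x_1$, and leaves at $x_0$ in the direction $-d$.

Every branch of the tree has direction $-e^{2ij\gamma}$ for some integer $j\le M+1$, the value $M+1$ belonging to the exterior reflection at $x_{M+1}$. This direction equals $-d$ only for $j=0$. Hence, for large $T$, the ray leaving at $x_0$ is the only observed branch. Lemma 4.1 applies to it.

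**Step 2: the leading jump.** By Lemma 4.2(i) and (ii), the leading term of the amplitude on the observed ray is

$$
A\prod_{j=1}^M\frac{(-1)^{m(x_j)}\,m(x_j)!\;h_{m(x_j)}(x_j)}{(2i\lambda\sin\gamma)^{m(x_j)+2}},
$$

where $A\ne0$ depends only on the phases. By Lemma 4.1, this product is the same for both potentials, including its power of $\lambda$.

Divide the equalities for $M$ and $M-1$. This gives $m=\widehat m$ and $h_m=\widehat h_m$ at $x_M$, for every $M\ge1$. By (4.4) and continuity, both equalities hold throughout $\Gamma_0$.

**Step 3: the integral identities.** By Step 2, Lemma 4.2(iii) applies at each reflection on $L_M$. In particular, the two leading amplitudes agree along every segment. The function $\beta$ starts at zero. By Lemma 4.1, it is also zero on the observed ray in $x\cdot d<-R$. Therefore

$$
\int_{L_M}f\,ds+\frac1{\sin\gamma}\sum_{j=1}^Mb(x_j)=0,\qquad M\ge0, \tag{4.5}
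$$

where $b$, defined by (4.2), is continuous on $\Gamma_0$.

Let $F$ be the restriction of $f$ to the plane of $d$ and $\omega$, and suppress $\gamma$ in $G^\pm$ and $C$. Then

$$
\int_{L_M}f\,ds=G^-(\phi_0)+\sum_{j=0}^MC(\phi_j)+G^+(\phi_{M+1}).
$$

Subtract (4.5) for $M-1$ from (4.5) for $M$. This yields

$$
C(\phi)+G^+(\phi+2\gamma)-G^+(\phi)+\frac{b(e^{i\phi})}{\sin\gamma}=0 \tag{4.6}
$$

at $\phi=\phi_M$. The functions $C$ and $G^\pm$ are continuous in $(\omega,\gamma,\phi)$. By (4.4), equation (4.6) holds for all $\omega$ and $\gamma$ whenever $e^{i\phi}\in\Gamma_0$.

Let $\gamma\to0$. The first three terms stay bounded, so $b=0$ on $\Gamma_0$. By continuity, for all $\omega,\gamma,\phi$,

$$
C(\phi)+G^+(\phi+2\gamma)=G^+(\phi). \tag{4.7}
$$

Replacing $\omega$ by $-\omega$ reverses the orientation of the same plane. In the original orientation, (4.7) for $-\omega$ reads

$$
C(\phi)+G^-(\phi)=G^-(\phi+2\gamma). \tag{4.8}
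$$

**Step 4: inversion.** Put $E=G^++G^-$. Subtracting (4.8) from (4.7) gives

$$
E(\phi+2\gamma)=E(\phi).
$$

For good parameters, $E$ is therefore constant in $\phi$. Equation (4.5) with $M=0$ says that

$$
G^-(\phi_0)+C(\phi_0)+G^+(\phi_0+2\gamma)=0 .
$$

By (4.7), this means $E(\phi_0)=0$. Thus $E\equiv0$ for good parameters, and by continuity for all parameters.

Lemma 4.4 now gives $F=0$ outside the disc. Then $G^\pm=0$, and (4.7) gives $C=0$. So the X-ray transform of $F$ vanishes almost everywhere, and $F=0$.

Every point of $\mathbb R^n$ lies in a plane spanned by $d$ and some $\omega$. Hence $q=\widehat q$. ∎

**Corollary 4.6.** *In each of the following cases, the data for one incident direction determine the unknown within its class.*

*(i) An arbitrary $q_0\in C_c^\infty(\mathbb R^n)$ with $\Im q_0\ge0$, when the scatterer is $q_0+\epsilon\chi_D$. Here $D$ is any ball and $\epsilon\ne0$ is real; neither needs to be known.*

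*(ii) A ball $D$ and a potential $q\in C^\infty(\overline D)$, extended by zero, such that $\Im q\ge0$ and $q\ne0$ on a dense subset of $\partial D$.*

*(iii) The density $\mu>0$ in the acoustic equation $\nabla\cdot(\mu^{-1}\nabla p)+k^2\mu^{-1}p=0$. Here $\mu\in C^1(\mathbb R^n)$ equals one outside a compact set, its singular support is a sphere, and it is smooth up to that sphere from both sides.*

*Proof.* In (i) and (ii) the pairs are admissible. In (i), $\epsilon$ is the jump of the recovered potential.

In (iii), put $\vartheta=\mu^{-1/2}$. Then $u=\vartheta p$ solves (1.1) with $q=-\Delta\vartheta/\vartheta$. This potential is admissible, because smoothness of $q$ near a point would imply smoothness of $\vartheta$ there by elliptic regularity. By unique continuation, $\vartheta$ is the only solution of $(\Delta+q)\vartheta=0$ that equals one near infinity. ∎

## 5. Discussions

In Corollary 4.6(i) the ball may lie inside or outside the support of $q_0$, and it is never moved. It takes the place of the second incident wave in [RS1]. It can also be made as smooth as one likes, by replacing $\chi_D$ with a high power of the positive part of a quadratic function that vanishes on $\partial D$. Consequently, for each $j$, every real $C_c^\infty$ potential is a $C^j$ limit of admissible potentials.

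The proof uses echoes of every order. The $M$-th echo is weaker than the incident wave by a factor of at least $\lambda^{2M}$. We therefore claim no stability estimate, and the argument gives nothing in the limit $\epsilon\to0$.

The shape of the inclusion is used in an essential way in (4.4) and in Lemma 4.4. For another convex interface one would have to describe the closure of the billiard orbits that start in the direction $d$. For a frequency-independent contrast, as in [LL], those orbits would depend on the unknown medium as well. These cases, and the case of a potential with no interface, are not settled here.

## References

[BC] J. A. Barceló, C. Castro, T. Luque, C. J. Meroño, A. Ruiz and M. C. Vilela, Uniqueness for the inverse fixed angle scattering problem, *J. Inverse Ill-Posed Probl.* 28 (2020).

[BLM] A. Bayliss, Y. Li and C. S. Morawetz, Scattering by a potential using hyperbolic methods, *Math. Comp.* 52 (1989).

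[CK] D. Colton and R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, 3rd ed., Springer, 2013.

[Co] A. M. Cormack, Representation of a function by its line integrals, with some radiological applications, *J. Appl. Phys.* 34 (1963).

[Es] G. Eskin, Inverse boundary value problems in domains with several obstacles, *Inverse Problems* 20 (2004).

[GU] A. Greenleaf and G. Uhlmann, Recovering singularities of a potential from singularities of scattering data, *Comm. Math. Phys.* 157 (1993).

[He] S. Helgason, *The Radon Transform*, 2nd ed., Birkhäuser, 1999.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[HZ] G. Hu, Y. Zhang, T. Zheng and J. Zou, A Paley-Wiener-type theorem with applications to inverse medium scattering for the Schrödinger equation, arXiv:2610.39142.

[Il] J. Ilmavirta, Broken ray tomography in the disc, *Inverse Problems* 29 (2013).

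[KKL] A. Katchalov, Y. Kurylev and M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall/CRC, 2001.

[LL] H. Liu and X. Liu, Recovery of an embedded obstacle and its surrounding medium by formally-determined scattering data, arXiv:1610.05836.

[LLZ] J. Li, H. Liu and J. Zou, Strengthened linear sampling method with a reference ball, *SIAM J. Sci. Comput.* 31 (2009/10).

[MPS] S. Ma, L. Potenciano-Machado and M. Salo, Fixed angle inverse scattering for sound speeds close to constant, arXiv:2109.07761.

[No] R. G. Novikov, Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, *Funct. Anal. Appl.* 22 (1988).

[ORS] L. Oksanen, Rakesh and M. Salo, Rigidity in fixed angle inverse scattering for Riemannian metrics, arXiv:2410.06864.

[Ra] J. Ralston, Gaussian beams and the propagation of singularities, in *Studies in Partial Differential Equations*, MAA Stud. Math. 23, 1982.

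[Ro] V. G. Romanov, *Investigation Methods for Inverse Problems*, VSP, 2002.

[RS1] Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, *Inverse Problems* 36 (2020), 035005.

[RS2] Rakesh and M. Salo, Fixed angle inverse scattering for almost symmetric or controlled perturbations, *SIAM J. Math. Anal.* 52 (2020).

[RSy] Rakesh and W. W. Symes, Uniqueness for an inverse problem for the wave equation, *Comm. Partial Differential Equations* 13 (1988).

[Ru] A. Ruiz, Recovery of the singularities of a potential from fixed angle scattering data, *Comm. Partial Differential Equations* 26 (2001).

[St] P. Stefanov, Generic uniqueness for two inverse problems in potential scattering, *Comm. Partial Differential Equations* 17 (1992).

[SU] J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, *Ann. of Math.* 125 (1987).
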